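\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,bbm,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mF}{\mathbbm F}
\newcommand{\ee}{\mathbbm e}
\newcommand{\rr}{\mathbbm r}
\newcommand{\rs}{\mathbbm s}
\newcommand{\qq}{\mathbbm q}
\newcommand{\uu}{\mathbbm u}
\newcommand{\rv}{\mathbbm v}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
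\newcommand{\bw}{\mathbf w}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\wM}{\widehat M}
\newcommand{\te}{\widetilde{\mathbf e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gen}{\mathtt g}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hdom}{hdom}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\oph}{H}
\newcommand{\mat}[1]{\opm_{#1}(\C)}
\newcommand{\her}[1]{\oph_{#1}(\C)}
\newcommand{\px}{\C\langle x\rangle}
\newcommand{\rx}{\C(\!\langle x\rangle\!)}
\newcommand{\rex}{\mathfrak{R}_{\C}(x)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
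\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal noncommutative rational certificates]{Optimal Certificates in the Noncommutative Rational Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact complexity of the convex Positivstellensatz for noncommutative rational functions. Jindal, Klep and Vol\v{c}i\v{c} proved that an operator-valued rational function of complexity $\tau$ that is positive on the solution set of a monic linear operator inequality has a certificate at truncation level $2\tau+1$. We lower this level to $\lfloor\tau/2\rfloor$, which is optimal. We also replace the truncation, whose dimension can be doubly exponential in the length of the input, by a space of linear dimension. For every matrix-valued function, the least degree of a certificate equals the size of a minimal Schur complement realization minus its Witt index, whatever the constraint. The same number gives a sharp bound on the size of the matrices needed to test positivity. A free Cassels--Pfister theorem shows that the least degree and the least number of squares are attained simultaneously. Certificates of linear size also exist on matrix convex sets without interior.
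\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Artin's solution of Hilbert's 17th problem \cite{Art} writes a nonnegative polynomial as a sum of rational squares. It leaves two quantitative questions: how complicated must the squares be, and how many are needed? For polynomials in freely noncommuting variables the first question has a perfect answer. Squares of half the degree suffice, both for global positivity, by Helton \cite{Hel} and McCullough \cite{McC}, and for positivity on a free spectrahedron, by Helton, Klep and McCullough \cite{HKM}. Jindal, Klep and McCullough \cite{JKM} extended the half-degree bound to operator coefficients and operator pencils.

For noncommutative rational functions, certificates were found by Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} and by Pascoe \cite{Pas} in the absence of singularities, by Vol\v{c}i\v{c} \cite{Vol} in their presence, and by Jindal, Klep and Vol\v{c}i\v{c} \cite{JKV} for operator coefficients. The last paper also repairs the extension theorem used in \cite{Vol}. The bounds in \cite{Vol,JKV} depend on a chosen expression for the function, and lead to Gram matrices of up to doubly exponential size. In this paper we find the optimal bounds.

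\subsection{Notation and setting}

Let $x=(x_1,\dots,x_\gen)$ be hermitian freely noncommuting variables, and put $x_0=1$. We denote the free skew field by $\rx$ and the set of nondegenerate rational expressions by $\rex$. The function represented by $r\in\rex$ is written $\rr$. A \emph{pencil} is a matrix over
\[
\cL=\spa_\C\{x_0,x_1,\dots,x_\gen\},
\]
and a square pencil is \emph{full} if it is invertible over $\rx$.

Throughout, $\cH$ and $\cK$ are nonzero complex Hilbert spaces and
\[
L=I_\cH+\sum_{j=1}^\gen H_jx_j,\qquad H_j=H_j^*\in\cB(\cH).
\]
We put $H_0=I_\cH$, $\cS_L=\spa_\C\{H_0,\dots,H_\gen\}$ and
\[
\cD_n(L)=\{X\in\her n^\gen: L(X)\succeq0\},\qquad \cD(L)=\bigcup_n\cD_n(L).
\]
A hermitian element $\mF$ of the algebraic tensor product $\cB(\cK)\otimes\opm_d(\rx)$ is \emph{positive on $\cD(L)$} if $\mF(X)\succeq0$ at every $X\in\cD(L)$ where $\mF$ is defined.

Our certificates take their entries from the following spaces. A \emph{state space of width $d$} is the $\C$-span $W\subset\rx^{1\times d}$ of the rows of a matrix
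\begin{equation}\label{e:state}
\begin{pmatrix}I_d\\-M^{-1}B\end{pmatrix},
\end{equation}
where $M$ is a full $e\times e$ pencil, $B$ is an $e\times d$ pencil, and $e\ge0$. We write
\[
W^*\cL W=\spa_\C\{\uu^*x_j\rv:\ \uu,\rv\in W,\ 0\le j\le\gen\}\subset\opm_d(\rx).
\]
For instance, the polynomials of degree at most $k$ form a state space $W$ of width $1$, and $W^*\cL W$ consists of the polynomials of degree at most $2k+1$.

To compare with \cite{JKV} we recall the truncations used there. The complexity $\tau$ of an expression is $0$ on scalars and $1$ on variables, and satisfies
\[
\tau(r+s)=\max\{\tau(r),\tau(s)\},\qquad \tau(rs)=\tau(r)+\tau(s),\qquad \tau(r^{-1})=2\tau(r).
\]
Call a finite set $R\subset\rex$ \emph{closed} if it contains $1,x_1,\dots,x_\gen$ and all subexpressions and adjoints of its members. The \emph{admissible} sets of \cite{JKV} are the closed sets in which, moreover, every nonconstant irreducible component of a denominator of a member is itself a denominator of a member. Put $\tau(R)=\max_{r\in R}\tau(r)$, $V_0=\C$ and
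\[
V_\ell=\spa_\C\{\rr_1\cdots\rr_\ell: r_i\in R\}.
\]
The main theorem of \cite{JKV} states that, for admissible $R$, a hermitian $\mF\in\cB(\cK)\otimes V_1$ is positive on $\cD(L)$ if and only if
\begin{equation}\label{e:cert}
\mF=\rr^*\rr+\qq^*\pi(L)\qq,
\end{equation}
where $\pi$ is a unital completely positive (UCP) map on $\cS_L$, $\pi(L)=\sum_j\pi(H_j)x_j$, and $\rr,\qq$ are combinations of elements of $V_{2\tau(R)+1}$ with operator coefficients. We call \eqref{e:cert} a \emph{certificate}. Finally, $|r|$ denotes the number of occurrences of variables in an expression $r$.

\subsection{Main results}

A certificate with entries from $W$ can only exist if $\mF$ lies in $\cB(\cK)\otimes W^*\cL W$. For a positive function and a state space, this is the only obstruction.

\begin{thmA}\label{t:A}
Let $W$ be a state space of any width and of dimension $m$, and let $\mF\in\cB(\cK)\otimes W^*\cL W$ be hermitian. The following are equivalent:
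\begin{enumerate}[\rm(i)]
\item $\mF$ is positive on $\cD(L)$;
\item \eqref{e:cert} holds for some $\rr,\qq\in\cB(\cK,\cK^m)\otimes W$ and some UCP map $\pi:\cS_L\to\cB(\cK^m)$.
\end{enumerate}
If $\dim\cK<\infty$, they are also equivalent to:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $\mF(X)\succeq0$ at every $X\in\cD(L)$ of size $m\dim\cK$ where $\mF$ is defined.
\end{enumerate}
\end{thmA}

If $\cK$ is infinite-dimensional, then $\cK^m\cong\cK$, so one may take $\rr,\qq\in\cB(\cK)\otimes W$ and $\pi:\cS_L\to\cB(\cK)$. Two choices of $W$ give the following improvements of \cite{JKV}.

\begin{thmA}\label{t:B}
Let $\mF=\sum_aC_a\otimes\rr_a\in\cB(\cK)\otimes\rx$ be hermitian and positive on $\cD(L)$.
\begin{enumerate}[\rm(a)]
\item $\mF$ has a certificate as in Theorem~\ref{t:A}{\rm(ii)} with $\dim W\le1+\sum_a|r_a|$.
\item If the $r_a$ belong to a closed set $R$, then $\mF$ has such a certificate with
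\[
W\subseteq V_{\lfloor\tau(R)/2\rfloor}.
\]
\end{enumerate}
The level in {\rm(b)} is optimal. For all $\gen\ge2$ and $t\ge2$ there are an admissible $R$ with $\tau(R)=t$ and a globally positive $\mF\in V_1$ that has no certificate for $L=1$ with entries in $V_{\lfloor t/2\rfloor-1}$.
\end{thmA}

For example, the continued fractions $r_1=x_1$, $r_{k+1}=x_2+r_k^{-1}$ have $|r_k|=k$ and $\tau(r_k)=2^{k-1}$. The space $V_{2\tau(R)+1}$ then has dimension at least $\gen^{2^k+1}$, whereas the space in (a) has dimension at most $k+1$.

For matrix-valued functions we determine the best certificate of each individual function. The \emph{degree} of $\rs\in\opm_{k\times d}(\rx)$ is the least $e$ such that the rows of $\rs$ lie in a state space of dimension $d+e$. Equivalently, it is the least size of $M$ in a realization $\rs=D+CM^{-1}B$ with constant $C,D$ and pencils $M,B$. This is a free version of the McMillan degree. The degree of a certificate is the degree of $\col(\rr,\qq)$.

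A \emph{Schur realization} of $\mF=\mF^*\in\opm_d(\rx)$ of size $\nu$ is an identity
\begin{equation}\label{e:schur}
\mF=A-B^*M^{-1}B,
\end{equation}
where $A=A^*$, $B$ and $M=M^*$ are pencils and $M$ is full of size $\nu$. The \emph{Witt index} $\iota(M)$ is the largest $k$ such that $M$ is congruent, by a constant invertible matrix, to a pencil
\begin{equation}\label{e:witt}
\begin{pmatrix}*&*&*\\ *&*&0\\ *&0&0\end{pmatrix}
\end{equation}
with diagonal blocks of sizes $k$, $\nu-2k$, $k$.

\begin{thmA}\label{t:C}
Let \eqref{e:schur} be a Schur realization of $\mF=\mF^*\in\opm_d(\rx)$ of minimal size $\nu$, and put
\[
\delta=\nu-\iota(M).
\]
For every $L$, positivity of $\mF$ on $\cD(L)$ can be tested on matrices of size $d+\delta$. If $\mF$ is positive on $\cD(L)$, then the least degree of a certificate is exactly $\delta$. It is attained by matrices $\rr,\qq$ with $d+\delta$ rows that are defined at every hermitian tuple where $\mF$ is defined.
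\end{thmA}

Thus $\nu/2\le\delta\le\nu$, with the extremes attained by $x_1^{-2}$ and $x_1^2$, respectively. Our last main result says that lowering the degree never costs additional squares.

\begin{thmA}\label{t:D}
Let $\Lambda$ be a monic hermitian $n\times n$ pencil, $W$ a state space of width $d$, and $\rs\in\opm_{n\times d}(\rx)$. If $\rs^*\Lambda\rs\in W^*\cL W$, then
\[
\rs^*\Lambda\rs=\rs_0^*\Lambda\rs_0
\]
for some $\rs_0\in\opm_{n\times d}(\rx)$ whose rows lie in $W$.
\end{thmA}

With $\Lambda=I\oplus\pi(L)$, this turns any matrix certificate into one of degree $\delta$ with the same $\pi$ and the same numbers of rows. In particular, a noncommutative polynomial that is a sum of $n$ hermitian squares of rational functions is a sum of $n$ hermitian squares of polynomials.

The test size $d+\delta$ is sharp for all $d$ and $\delta$ when the number of variables is unrestricted (Proposition~\ref{p:sharp}). Theorem~\ref{t:thin} extends Theorem~\ref{t:B}(a) to matrix convex sets that need not be closed or have interior.

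\subsection{Relation to earlier work}

For polynomials, Theorem~\ref{t:A} recovers the half-degree bounds of \cite{HKM,JKM}. Its closest predecessor is the theorem of Helton, Klep and Nelson \cite{HKN}, where a hypothesis of the same shape as $\mF\in W^*\cL W$ appears for ``chip spaces'' spanned by monomials. That paper also treats positivity on directional zero sets, test sizes, and spectrahedra without interior. One can regard a state space as a directional zero set, but a point of this set need not lie in the domain of $\mF$.

In \cite{Vol,JKV} the domain problem is solved by extension theorems, which enlarge a tuple while keeping a block of it fixed. We do not use these theorems. Instead we perturb the moments of the tuple. The moments range over a linear space on which the determinant of the denominator is a polynomial, so a single good point suffices. Tuples that witness linear independence are known to exist in some size (see \cite[Theorem 6.5]{Vol2} and \cite[Section 6]{JKV}). We show that they exist in the smallest conceivable size.

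The use of Arveson's extension theorem to produce squares follows McCullough \cite{McC}, and the normalization of the completely positive term is taken from \cite[Section 5]{JKV}. The constructions of state spaces are variants of standard operations on linear representations \cite{CR,HMS}, and hermitian realizations are studied in \cite{HMV}. In one variable, Corollary~\ref{c:kyp} is a form of the Kalman--Yakubovich--Popov lemma \cite{Ran}. Theorem~\ref{t:D} is modeled on the theorem of Cassels and Pfister \cite{Cas,Pfi}, and its proof on the removal of all-pass factors from spectral factors. Harrison \cite{Har} showed earlier that Pfister's bound on the number of squares has no analog in the free $*$-algebra.

\subsection{Guide to the paper}

Section~\ref{s:prelim} lists the background results. Section~\ref{s:state} constructs state spaces, and Section~\ref{s:tuples} evaluates them faithfully on matrices of minimal size. Section~\ref{s:moment} studies moment tuples. Theorems~\ref{t:A} and~\ref{t:B} are proved in Section~\ref{s:pss}, Theorem~\ref{t:D} in Section~\ref{s:cassels}, and Theorem~\ref{t:C} in Section~\ref{s:degree}. Section~\ref{s:thin} treats arbitrary matrix convex sets.

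\section{Preliminaries}\label{s:prelim}

For a pencil $N=\sum_{j=0}^\gen N_jx_j$ and $X\in\mat n^\gen$ we put $X_0=I_n$, so that $N(X)=\sum_{j=0}^\gen N_j\otimes X_j$. For a tuple $Y=(Y_0,\dots,Y_\gen)$ with arbitrary $Y_0$ we write
\[
N[Y]=\sum_{j=0}^\gen N_j\otimes Y_j .
\]
Sums over $j$ run from $0$ to $\gen$ unless stated otherwise. Spans and linear independence are over $\C$ unless $\rx$ is mentioned.

\subsection{Domains}

We refer to \cite{Coh,KVV} for the free skew field. The hermitian domain $\hdom r$ of an expression is the set of hermitian tuples at which it can be evaluated, and $\hdom\rr$ is the union of these sets over all representatives of $\rr$. If $\mF=\sum_aC_a\otimes\rr_a$ with linearly independent coefficients $C_a$, then $\hdom\mF=\bigcap_a\hdom\rr_a$.

If $M$ is a square pencil, $X$ is hermitian and $M(X)$ is invertible, then the entries of $M^{-1}$ are defined at $X$. Indeed, $M^{-1}=(M^*M)^{-1}M^*$, and all pivots in the Gaussian elimination of $M^*M$ are positive definite at $X$; compare \cite[Proposition 3.3]{KPV}.

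A nonempty Zariski open subset of $\mat n^\gen$ meets $\her n^\gen$ in a dense open set. Consequently, positivity does not depend on the choice of expressions, and our notion agrees with the one in \cite{JKV}.

\begin{lem}\label{l:dense}
Let $R\subset\rex$ be finite. If $\mF(X)\succeq0$ for all $X\in\cD(L)\cap\hdom\mF\cap\bigcap_{r\in R}\hdom r$, then $\mF$ is positive on $\cD(L)$.
\end{lem}

\begin{proof}
Let $X\in\cD_n(L)\cap\hdom\mF$. Domains of expressions are closed under direct sums, so there is $k$ such that every $r\in R$ is defined somewhere in size $kn$. The convex set $\cD_{kn}(L)$ has nonempty interior. Hence $X^{\oplus k}$ is a limit of tuples to which the hypothesis applies.
\end{proof}

\subsection{Full pencils and completely positive maps}

We use the following published results.
\begin{enumerate}[(F1)]
\item If $M$ is a full pencil of size $e$ and $n\ge\max\{1,e-1\}$, then $\det M(X)\ne0$ for some $X\in\mat n^\gen$ \cite[Theorem 1.8]{DM}.
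\item A completely positive map from an operator system in a unital $C^*$-algebra to $\cB(\cK)$ has a completely positive extension to that algebra \cite[Theorem 7.5]{Pau}. A $p$-positive map from an operator system to $\mat p$ is completely positive \cite[Theorem 6.1]{Pau}.
\item A closed matrix convex set containing $0$ is an intersection of sets $\cD(L_i)$, where the $L_i$ are monic hermitian matrix pencils \cite{EW}.
\end{enumerate}
Both statements in (F2) hold for any self-adjoint subspace containing a positive invertible element $u$, as one sees by conjugating with $u^{-1/2}$.

\section{State spaces}\label{s:state}

This section provides the two state spaces needed for Theorem~\ref{t:B} (Propositions~\ref{p:linear} and~\ref{p:half}).

A matrix over $\rx$ with $d$ columns is \emph{normalized} if its first $d$ rows form $I_d$. A \emph{normalized basis} of $W$ is a normalized matrix $\be=\col(\ee_1,\dots,\ee_m)$ whose rows form a basis of $W$. A \emph{defining pencil} of $\be$ is an $(m-d)\times m$ pencil $P=(B\ \ M)$ such that $M$ is square and full and $P\be=0$. In that case $\be$ equals \eqref{e:state}.

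\begin{lem}\label{l:criterion}
Let $W$ be spanned by the rows of a normalized matrix $\bw$. Suppose that some pencil $Z$ has kernel $\bw\,\rx^d$ over $\rx$. Then every normalized basis of $W$ has a defining pencil. In particular, $W$ is a state space.
\end{lem}

\begin{proof}
Let $\be$ be a normalized basis and write $\bw=T\be$, where $T$ is constant and injective. Then $ZT$ has kernel $\be\,\rx^d$. A vector in this kernel is determined by its first $d$ entries, so the last $m-d$ columns of $ZT$ are independent over $\rx$. Some $m-d$ rows of $ZT$ therefore form a defining pencil.
\end{proof}

The hypothesis holds for \eqref{e:state}. Hence every normalized basis of a state space has a defining pencil.

\begin{lem}\label{l:ops}
The sum of two state spaces of the same width is a state space. If $W,W'$ are state spaces of width $1$, then the following are state spaces:
\begin{enumerate}[\rm(a)]
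\item $W^{1\times d}$;
\item $W'+W\rs$ for $\rs\in W'$, and hence $\spa(WW')$;
\item $\C+W\rr^{-1}$ for nonzero $\rr\in\spa(\cL W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\be,\be'$ be normalized bases with defining pencils $P,P'$. In each case we give a linear system to which Lemma~\ref{l:criterion} applies. For the sum, take $Pz=0$ and $P'z'=0$, and equate the first $d$ entries of $z$ and $z'$. For (a), take $P\otimes I_d$.

For (b), write $\rs=c\be'$ with a constant row $c$. The solutions $(z',z)$ of $P'z'=0$, $Pz=0$, $z_1=cz'$ are the right multiples of $\col(\be',\be\rs)$.

For (c), write $\rr=p\be$ with a row pencil $p$. The solutions $(z_0,z)$ of $Pz=0$, $pz=z_0$ are the right multiples of $\col(1,\be\rr^{-1})$.
\end{proof}

From now on, a product of subspaces denotes the span of the products.

\begin{prop}\label{p:linear}
For every $r\in\rex$ there is a state space $W_r$ of width $1$ with $\rr\in W_r$ and $\dim W_r\le|r|+1$. Its elements are polynomials in the subexpressions of $r$, and so are defined on $\hdom r$. The same bound holds for any nondegenerate expression obtained from $r$ by substituting affine linear forms for the variables.
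\end{prop}

\begin{proof}
Take $\C$ for a scalar, and $\C+\C\lambda$ for a variable or an affine linear form $\lambda$. Then put
\[
W_{r+s}=W_r+W_s,\qquad W_{rs}=W_s+W_r\rs,\qquad W_{r^{-1}}=W_r\rr^{-1}.
\]
The last space contains $1$, so all three are state spaces by Lemma~\ref{l:ops}. The summands of the first share $1$. The summands of the second share $\rs$, unless $\rs=0$, in which case $W_{rs}=W_s$. The bound follows by induction.
\end{proof}

In particular, every finite subset of $\rx^{1\times d}$ lies in a state space.

\begin{prop}\label{p:half}
If $R$ is closed, there is a state space $W\subseteq V_{\lfloor\tau(R)/2\rfloor}$ with $V_1\subseteq W^*\cL W$.
\end{prop}

\begin{proof}
Let $S_k$ be the largest state space contained in $V_k$. It exists by Lemma~\ref{l:ops}, and we have $\cL\subseteq S_1$ and $S_aS_b\subseteq S_{a+b}$. We prove by induction on the construction of $r\in R$ that
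\begin{equation}\label{e:split}
\rr\in S_a^*\cL S_b\qquad\text{whenever } a,b\ge0 \text{ and } a+b+1\ge\tau(r).
\end{equation}
The proposition is the case $a=b=\lfloor\tau(R)/2\rfloor$.

If $t=\tau(r)\ge1$, then \eqref{e:split} gives $\rr,\rr^*\in\cL S_{t-1}\subseteq S_t$. If $t=0$, then $\rr$ is constant, and again $\rr,\rr^*\in S_t$. The claim is clear for constants, variables and sums.

Consider a product $rs$, with $t=\tau(r)$, $u=\tau(s)$ and $a+b+1\ge t+u$. Then $b\ge u$ or $a\ge t$. In the first case $\rr\rs\in S_a^*\cL S_{b-u}S_u\subseteq S_a^*\cL S_b$. In the second case $\rr\rs\in(S_{a-t}S_t)^*\cL S_b\subseteq S_a^*\cL S_b$.

Finally, let $r^{-1}\in R$ with $t=\tau(r)\ge1$. By Lemma~\ref{l:ops}(c), $\C+S_{t-1}\rr^{-1}$ is a state space, and it is contained in $V_t$. Thus $\rr^{-1}\in S_t$. Since $R$ is closed under adjoints, $(\rr^{-1})^*\in S_t$ in the same way. If $a+b+1\ge2t$, then $a\ge t$ or $b\ge t$, and \eqref{e:split} follows for $r^{-1}$.
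\end{proof}

\section{Faithful evaluations of minimal size}\label{s:tuples}

We show that a state space of dimension $m$ can be evaluated injectively at a single vector, using matrices of size $m$ (Proposition~\ref{p:faithful}). No smaller size is possible.

In this section and the next, $W$ is a state space of width $d$ with normalized basis $\be=\col(\ee_1,\dots,\ee_m)$ and defining pencil $P=\sum_jP_jx_j=(B\ \ M)$. For $X\in\mat n^\gen$ with $\det M(X)\ne0$ we evaluate $\be$ by \eqref{e:state}. Given $\eta=(\eta_1,\dots,\eta_d)\in(\C^n)^d$, put
\[
\Xi(X,\eta)=\begin{pmatrix}\ee_1(X)\eta&\cdots&\ee_m(X)\eta\end{pmatrix}\in\mat{n\times m}.
\]
The equation
\begin{equation}\label{e:Xi}
\sum_jX_j\,\Xi\,P_j^T=0
\end{equation}
says that $P(X)$ annihilates the stacked columns of $\Xi$. Hence $\Xi(X,\eta)$ is the unique solution of \eqref{e:Xi} whose first $d$ columns are $\eta_1,\dots,\eta_d$.

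We need a standard observation from invariant theory.

\begin{lem}\label{l:character}
Let $E,E'$ be finite-dimensional rational representations of $\GL_n(\C)$. Let $p:E\to E'$ be a polynomial map with coprime components such that the rational map $[p]:E\dashrightarrow\mathbb P(E')$ is equivariant. Then there is $t\in\mathbb Z$ such that $p(Sv)=(\det S)^t\,Sp(v)$ for all $S$ and $v$.
\end{lem}

\begin{proof}
The map $v\mapsto S^{-1}p(Sv)$ also has coprime components and represents $[p]$. By unique factorization it equals $\chi(S)p$ for a nonzero scalar $\chi(S)$. Then $\chi$ is a rational character of $\GL_n(\C)$, hence a power of the determinant.
\end{proof}

\begin{prop}\label{p:faithful}
There are $X\in\mat m^\gen$ and $\eta\in(\C^m)^d$ such that $M(X)$ and $\Xi(X,\eta)$ are invertible.
\end{prop}

\begin{proof}
By (F1), the Zariski open set $\Omega=\{X\in\mat m^\gen:\det M(X)\ne0\}$ is nonempty. Let $k\ge1$ be the maximal rank of $\Xi(X,\eta)$ for $X\in\Omega$, and let $\cU$ be the Zariski open set of pairs $(X,\eta)$ where it is attained. Suppose that $k<m$. The group $\GL_m(\C)$ acts on pairs, and
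\[
\Xi(SXS^{-1},S\eta)=S\,\Xi(X,\eta).
\]

\emph{Step 1: for generic $X$, the kernel of $\Xi(X,\eta)$ is the same for all $\eta$ with $(X,\eta)\in\cU$.}
The row space of $\Xi$ defines an invariant morphism $\cU\to\mathbb P(\bigwedge^k\C^m)$. As a rational map, it is given by the maximal minors of $k$ suitable rows of $\det M(X)\,\Xi(X,\eta)$. These are polynomials in $(X,\eta)$ of degree at most $k$ in $\eta$. Divide them by their greatest common divisor to obtain a polynomial map $p$. Lemma~\ref{l:character} with $S=zI$ gives
\[
p(X,z\eta)=z^{tm}p(X,\eta).
\]
Hence $0\le tm\le k<m$. So $t=0$, and $p=p(X)$ does not depend on $\eta$. The assertion holds whenever $p(X)\ne0$.

\emph{Step 2: for generic $X$, the ranges of the matrices $\Xi(X,\eta)$ with $(X,\eta)\in\cU$ have zero intersection.}
This intersection is
\[
\cI(X)=\bigl\{v\in\C^m:\ \rk\begin{pmatrix}\Xi(X,\eta)&v\end{pmatrix}\le k\text{ for all }\eta\bigr\}.
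\]
Expanding the minors of size $k+1$ in $\eta$ exhibits $\cI(X)$ as the kernel of a matrix of regular functions on $\Omega$. On a dense open set it therefore has constant dimension $i\le k$, and it defines an equivariant rational map $\mat m^\gen\dashrightarrow\mathbb P(\bigwedge^i\C^m)$. Scalar matrices act trivially on $\mat m^\gen$, so Lemma~\ref{l:character} gives $t'm+i=0$ for an integer $t'$. Since $i<m$, we get $i=0$.

\emph{Step 3: a contradiction.}
Fix $X$ in the projection of $\cU$ for which Steps 1 and 2 hold. Let $\cN\ne0$ be the common kernel from Step 1, and put
\[
\cA=\{u\in\C^{m-d}:\ P_j^Tu\in\cN\text{ for }0\le j\le\gen\}.
\]
Let the rows of the constant matrices $U$ and $T$ be the transposes of bases of $\cA$ and $\cN$, respectively. Then $UP=P'T$ for a pencil $P'$ of size $\dim\cA\times\dim\cN$. The rows of $P$ are independent over $\rx$, hence so are those of $P'$. On the other hand, $P'T\be=0$ and $T\be\ne0$. Therefore $\dim\cA<\dim\cN$, and the linear map
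\[
\Hom(\cN,\C^m)\to\Hom(\cA,\C^m),\qquad \Delta\mapsto\sum_jX_j\Delta P_j^T|_{\cA},
\]
has a nonzero element in its kernel. Extend this element to a matrix $\Delta\in\mat m$.

Let $\eta$ be any vector with $(X,\eta)\in\cU$, and write $\Xi=\Xi(X,\eta)$. The matrix $\sum_jX_j\Delta P_j^T$ vanishes on $\cA=\bigcap_j\ker(\Xi P_j^T)$. So there are $Z_0,\dots,Z_\gen\in\mat m$ with
\begin{equation}\label{e:tangent}
\sum_jX_j\Delta P_j^T+\sum_jZ_j\,\Xi\,P_j^T=0.
\end{equation}
By \eqref{e:Xi} we may replace each $Z_j$ by $Z_j-Z_0X_j$, and so assume $Z_0=0$. Let $Z=(Z_1,\dots,Z_\gen)$, let $\zeta$ consist of the first $d$ columns of $\Delta$, and put $\Xi_\ve=\Xi(X+\ve Z,\eta+\ve\zeta)$ for small $\ve$. Differentiate \eqref{e:Xi} and compare with \eqref{e:tangent}. Since a solution of \eqref{e:Xi} is determined by its first $d$ columns, we find
\[
\Xi_\ve=\Xi+\ve\Delta+O(\ve^2).
\]
For $c\in\cN$ we have $\ve^{-1}\Xi_\ve c\to\Delta c$. If $\Delta c\notin\ran\Xi$, then $\rk\Xi_\ve>k$ for small $\ve\ne0$, which is impossible. Thus $\Delta\cN\subseteq\ran\Xi$. As $\Delta$ does not depend on $\eta$, we obtain $0\ne\Delta\cN\subseteq\cI(X)$, contrary to Step 2.
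\end{proof}

\section{Moment tuples}\label{s:moment}

Here we show that a generic positive solution of the linear equations satisfied by moments comes from a point in the domain of $W$ (Lemmas~\ref{l:slater} and~\ref{l:realize}). As a consequence we find all linear and quadratic relations in $W$ (Proposition~\ref{p:relations}).

Define the complex vector space
\[
\cY=\Bigl\{Y=(Y_0,\dots,Y_\gen)\in\mat m^{\gen+1}:\ \sum_jY_jP_j^T=0,\ \ \sum_jY_j^*P_j^T=0\Bigr\}.
\]
It is closed under adjoints, so it is spanned by its hermitian elements. For $N=\sum_jN_jx_j$ with $N_j\in\opm_m(\cB(\cK))$ put
\[
\be^*N\be=\sum_{j,a,b}(N_j)_{ab}\otimes\ee_a^*x_j\ee_b,\qquad
\langle N,Y\rangle=\sum_{j,a,b}(Y_j)_{ab}(N_j)_{ab}\in\cB(\cK).
\]
For $\cK=\C$ the bracket is a nondegenerate bilinear pairing. A constant matrix $K$ satisfies $\langle KP,Y\rangle=\tr\bigl(K^T\sum_jY_jP_j^T\bigr)$, and $\langle N^*,Y\rangle=\overline{\langle N,Y^*\rangle}$. The annihilator of $\cY$ is therefore
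\begin{equation}\label{e:perp}
\cY^\perp=\{KP+P^*K':\ K,K'\text{ constant}\}.
\end{equation}

\begin{lem}\label{l:slater}
There is a hermitian $Y^\circ\in\cY$ such that $Y_0^\circ$ and $L[Y^\circ]$ are positive and invertible, and $\det M[Y^\circ]\ne0$.
\end{lem}

\begin{proof}
Take $\eta$ from Proposition~\ref{p:faithful}. The tuples $X\in\mat m^\gen$ for which $M(X)$ and $\Xi=\Xi(X,\eta)$ are invertible form a nonempty Zariski open set. This set contains a hermitian $X$ so small that $L(X)\succeq\frac12I$. Put $Y_j^\circ=\Xi^*X_j\Xi$. Then $Y^\circ\in\cY$ by \eqref{e:Xi}, and $Y^\circ_0$, $L[Y^\circ]$, $M[Y^\circ]$ are congruent to $I$, $L(X)$, $M(X)$.
\end{proof}

We regard $\bY=[Y^{st}]_{s,t}\in\opm_p(\cY)$ as a tuple of $pm\times pm$ matrices $\bY_j=[Y_j^{st}]_{s,t}$.

\begin{lem}\label{l:realize}
Let $\bY\in\opm_p(\cY)$ be hermitian, with $\bY_0\succ0$ and $\det M[\bY]\ne0$. Put $X_j=\bY_0^{-1/2}\bY_j\bY_0^{-1/2}$. Then $\be$ is defined at $X\in\her{pm}^\gen$, and there is a matrix $\Gamma$ such that
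\[
\bigl[\langle N,Y^{st}\rangle\bigr]_{s,t}=(I_\cK\otimes\Gamma)^*\,(\be^*N\be)(X)\,(I_\cK\otimes\Gamma)
\qquad\text{for all }N.
\]
If $L[\bY]\succeq0$, then $X\in\cD(L)$.
\end{lem}

\begin{proof}
The operators $M(X)$ and $L(X)$ are congruent to $M[\bY]$ and $L[\bY]$. This gives the first and last assertions. Write $\bY_0^{1/2}=(\Xi_1\ \cdots\ \Xi_p)$, where each block has $m$ columns. Then $\Xi_s^*X_j\Xi_t=Y_j^{st}$ and
\[
\sum_jX_j\Xi_tP_j^T=\bY_0^{-1/2}\col\Bigl(\sum_jY_j^{1t}P_j^T,\dots,\sum_jY_j^{pt}P_j^T\Bigr)=0.
\]
Hence $\Xi_t=\Xi(X,\eta^{(t)})$ for some $\eta^{(t)}$, and so
\[
(Y_j^{st})_{ab}=(\eta^{(s)})^*\,(\ee_a^*x_j\ee_b)(X)\,\eta^{(t)}.
\]
Take $\Gamma=(\eta^{(1)}\ \cdots\ \eta^{(p)})$.
\end{proof}

\begin{prop}\label{p:relations}
\begin{enumerate}[\rm(a)]
\item If an $m\times m$ pencil $N$ satisfies $\be^*N\be=0$, then $N\in\cY^\perp$. If $N$ is also hermitian, then $N=K^*P+P^*K$ for a constant matrix $K$.
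\item If a pencil $Z$ satisfies $Z\be=0$, then $Z=UP$ for a constant matrix $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $Y\in\cY$ be hermitian. For all large $t$, Lemma~\ref{l:realize} applies to $Y+tY^\circ$ and gives $\langle N,Y+tY^\circ\rangle=0$. Hence $\langle N,Y\rangle=0$, and $N\in\cY^\perp$. For hermitian $N$, average the representation \eqref{e:perp} with its adjoint.

(b) We may assume that $Z$ is a row. Add zero rows to form a square pencil $N$ with $N\be=0$. By (a), $N=KP+P^*K'$, so $P^*K'\be=0$. The columns of $P^*$ are independent over $\rx$, and the rows of $\be$ are independent over $\C$. Therefore $K'=0$.
\end{proof}

\section{The Positivstellensatz on a state space}\label{s:pss}

We now prove Theorems~\ref{t:A} and~\ref{t:B}. One argument covers all coefficient spaces: a positive function induces a completely positive map on moment tuples, and any completely positive extension of this map yields a certificate.

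\begin{proof}[Proof of Theorem~\ref{t:A}]
Since $\pi(L)(X)\succeq0$ for $X\in\cD(L)$, (ii) implies (i) by Lemma~\ref{l:dense}. Clearly (i) implies (iii). Assume (i) or (iii). Let $p$ be an arbitrary positive integer in the first case, and let $p=\dim\cK$ in the second. With the notation of Section~\ref{s:moment}, write $\mF=\be^*N\be$. After averaging with the adjoint we may assume $N=N^*$.

We claim that every hermitian $\bY\in\opm_p(\cY)$ satisfies
\begin{equation}\label{e:claim}
\bY_0\oplus L[\bY]\succeq0\quad\Longrightarrow\quad\bigl[\langle N,Y^{st}\rangle\bigr]_{s,t}\succeq0.
\end{equation}
Indeed, let $\bY^\ve=\bY+\ve I_p\otimes Y^\circ$. Then $\det M[\bY^\ve]$ is a polynomial in $\ve$ with leading coefficient $(\det M[Y^\circ])^p\ne0$. For all small $\ve>0$, Lemma~\ref{l:realize} thus applies to $\bY^\ve$ and yields $X\in\cD_{pm}(L)\cap\hdom\mF$. Since $\mF(X)\succeq0$, the conclusion of \eqref{e:claim} holds for $\bY^\ve$. Now let $\ve\to0$.

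Consider the self-adjoint subspace
\[
\cE=\{Y_0\oplus L[Y]:Y\in\cY\}\subseteq\mat m\oplus\bigl(\cB(\cH)\otimes\mat m\bigr).
\]
It contains a positive invertible element by Lemma~\ref{l:slater}. If $Y\in\cY$ is hermitian and $Y_0\oplus L[Y]=0$, then \eqref{e:claim} for $\pm I_p\otimes Y$ gives $\langle N,Y\rangle=0$. Taking real and imaginary parts, we see that
\[
\Phi:\cE\to\cB(\cK),\qquad\Phi(Y_0\oplus L[Y])=\langle N,Y\rangle,
\]
is well defined. Every hermitian element of $\opm_p(\cE)$ comes from a hermitian $\bY$, so $\Phi$ is $p$-positive by \eqref{e:claim}. Under (i) this holds for all $p$, and under (iii) for $p=\dim\cK$. By (F2), in both cases $\Phi$ is completely positive and has a completely positive extension to the ambient $C^*$-algebra. We denote the extension by $\Phi$ as well.

Let $E_{ab}$ be the matrix units of $\mat m$, and put
\[
G=\bigl[\Phi(E_{ab}\oplus0)\bigr]_{a,b},\qquad
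\psi(T)=\bigl[\Phi(0\oplus(T\otimes E_{ab}))\bigr]_{a,b}\quad(T\in\cB(\cH)).
\]
Since $[E_{ab}]_{a,b}\succeq0$, the operator $G\in\cB(\cK^m)$ is positive and $\psi$ is completely positive. For $Y\in\cY$,
\[
\langle G+\psi(L),Y\rangle=\Phi(Y_0\oplus L[Y])=\langle N,Y\rangle.
\]
Apply any linear functional on $\cB(\cK)$ to the entries of $G+\psi(L)-N$. The resulting scalar pencil $N'$ lies in $\cY^\perp$, so $\be^*N'\be=0$ by \eqref{e:perp}. Hence
\begin{equation}\label{e:gram}
\mF=\be^*\bigl(G+\psi(L)\bigr)\be.
\end{equation}

Finally, we normalize $\psi$ as in \cite{JKV}. Take a Stinespring representation $\psi=V^*\rho(\cdot)V$, the polar decomposition $V=\Theta D$, and a state $\omega$ on $\cB(\cH)$. Then
\[
\pi(T)=\Theta^*\rho(T)\Theta+\omega(T)(I-\Theta^*\Theta)
\]
is UCP and $\psi=D\pi(\cdot)D$. So (ii) holds with $\rr=G^{1/2}\be$ and $\qq=D\be$.
\end{proof}

Combining \eqref{e:gram} with Proposition~\ref{p:relations}(a) gives a criterion that involves only pencils.

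\begin{cor}\label{c:kyp}
Let $\be$ be a normalized basis of a state space, $P$ a defining pencil, and $N$ a hermitian $m\times m$ pencil. Then $\be^*N\be$ is positive on $\cD(L)$ if and only if
\[
N+K^*P+P^*K=G+\psi(L)
\]
for a constant matrix $K$, a matrix $G\succeq0$ and a completely positive $\psi:\cB(\cH)\to\mat m$.
\end{cor}

For $\cH=\C^h$ this is a semidefinite feasibility problem with blocks of sizes $m$ and $hm$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
For (a), apply Theorem~\ref{t:A} to $W=\sum_aW_{r_a}$, with $W_{r_a}$ from Proposition~\ref{p:linear}. For (b), use the space from Proposition~\ref{p:half}.

For optimality, let $k=\lfloor t/2\rfloor$ and define expressions $f_1=x_2x_2$ and $f_{i+1}=(x_1f_i)x_1$. Let $R$ be the smallest closed set containing $f_k$ if $t$ is even, and $x_1f_k$ if $t$ is odd. Then $\tau(R)=t$. Polynomial expressions have unipotent triangular denominators, which have no nonconstant irreducible components, so $R$ is admissible.

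The expression $f_k$ represents $\mF=u^*u$, where $u=x_2x_1^{k-1}$. Every member of $R$ represents $1$, a variable, or a word containing $x_2^2$. Thus $V_{k-1}$ is spanned by words other than $u$. Suppose that $u^*u=\sum_i\rs_i^*\rs_i$ with $\rs_i\in V_{k-1}$. Leading terms of hermitian squares cannot cancel, so the polynomials $\rs_i$ contain only words of length at most $k$. The coefficient of $u^*u$ on the right is then $\sum_i|c_i|^2$, where $c_i$ is the coefficient of $u$ in $\rs_i$. All $c_i$ vanish, which is a contradiction.
\end{proof}

\section{A free Cassels--Pfister theorem}\label{s:cassels}

This section proves Theorem~\ref{t:D}. The tool is a description of the relations in a nested pair of state spaces, which we use again in Section~\ref{s:degree}.

\begin{lem}\label{l:nested}
Let $W\subseteq\widetilde W$ be state spaces with normalized bases $\be$ and $\te=\col(\be,\bff)$, where $\bff$ has $k$ rows. Let $P$ be a defining pencil of $\be$, and put $J=\col(0,I_k)$. Then $\te$ has a defining pencil
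\[
\widetilde P=\begin{pmatrix}P&0\\Q&\wM\end{pmatrix}
\]
with $\wM$ full of size $k$. Moreover:
\begin{enumerate}[\rm(a)]
\item If $Z$ is a pencil and the rows of $Z\te$ lie in $W$, then $ZJ=U\wM$ for a constant matrix $U$.
\item If $N$ is a hermitian pencil and $\te^*N\te\in W^*\cL W$, then there is a constant matrix $K$ with $k$ rows such that
\[
J^*N\te=\wM^*K\te,\qquad J^*NJ=(KJ)^*\wM+\wM^*KJ.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The rows of $(P\ \ 0)$ are independent. By Proposition~\ref{p:relations}(b), they lie in the span of the rows of any defining pencil of $\te$. Extending them to a basis of this span gives $\widetilde P$. Its square part is full and block triangular, so $\wM$ is full. Note that $\widetilde PJ=\col(0,\wM)$.

(a) Write $Z\te=C\be$ with $C$ constant. By Proposition~\ref{p:relations}(b), $Z-(C\ \ 0)$ is a constant left multiple of $\widetilde P$. Multiply by $J$ on the right.

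(b) Write $\te^*N\te=\be^*N'\be$ with $N'$ hermitian. By Proposition~\ref{p:relations}(a),
\[
N-(N'\oplus0)=\widetilde K^*\widetilde P+\widetilde P^*\widetilde K
\]
for a constant $\widetilde K$. If $K$ consists of the last $k$ rows of $\widetilde K$, then $J^*N=J^*\widetilde K^*\widetilde P+\wM^*K$. Multiply on the right by $\te$ and by $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Choose a state space $\widetilde W$ of least dimension that contains $W$ and the rows of $\rs$. We use the notation of Lemma~\ref{l:nested}, and may assume $k>0$. Write $\rs=C\te$ with $C$ constant, and apply part (b) to $N=C^*\Lambda C$. With $C_1=CJ$ and $K_1=KJ\in\mat k$ we obtain
\begin{equation}\label{e:CP}
C_1^*\Lambda\rs=\wM^*K\te,\qquad C_1^*\Lambda C_1=K_1^*\wM+\wM^*K_1.
\end{equation}

We claim that $K_1$ is invertible. If $K_1v=0$, then $(C_1v)^*\Lambda C_1v=0$ by \eqref{e:CP}. Since $\Lambda$ is monic, $C_1v=0$, and then \eqref{e:CP} gives $K_1^*\wM v=0$. Factor $K_1=U^*V$, where $U$ and $V$ are $k'\times k$ matrices and $k'=\rk K_1$. We have shown that $C_1$ and $U\wM$ vanish on $\ker V$. Hence
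\[
C_1=C'V,\qquad U\wM=M'V
\]
for a constant $C'$ and a $k'\times k'$ pencil $M'$. The pencil $M'$ is full, because $U\wM$ has rank $k'$ over $\rx$. Since
\[
\begin{pmatrix}P&0\\UQ&M'\end{pmatrix}\begin{pmatrix}\be\\V\bff\end{pmatrix}=0,
\]
the rows of $\be$ and $V\bff$ span a state space. It contains $W$ and the rows of $\rs$, so $k'=k$ by minimality. This proves the claim.

Put $\bh=K_1^{-1}K\te$ and
\[
\rs_0=\rs-C_1\bh=(C-C_1K_1^{-1}K)\te.
\]
As $(C-C_1K_1^{-1}K)J=0$, the rows of $\rs_0$ lie in $W$. The first identity in \eqref{e:CP} reads $C_1^*\Lambda\rs=\wM^*K_1\bh$. Together with the second, it gives
\[
\rs_0^*\Lambda\rs_0=\rs^*\Lambda\rs+\bh^*\bigl(C_1^*\Lambda C_1-\wM^*K_1-K_1^*\wM\bigr)\bh=\rs^*\Lambda\rs.\qedhere
\]
\end{proof}

\begin{cor}\label{c:cassels}
A polynomial that is a sum of $n$ hermitian squares in $\rx$ is a sum of $n$ hermitian squares in $\px$. If $\gen\ge2$, there is no bound on the number of terms needed to write a sum of hermitian squares in $\rx$.
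\end{cor}

\begin{proof}
Apply Theorem~\ref{t:D} with $\Lambda=I_n$ and $W=\cL\cdots\cL$, using sufficiently many factors. For the second assertion, consider $\sum_uu^*u$, summed over all words of length $k$. If it equals $\sum_{i=1}^n\rs_i^*\rs_i$ with polynomials $\rs_i$, then these contain only words of length at most $k$. The $n\times\gen^k$ matrix $C$ of their coefficients in length $k$ satisfies $C^*C=I$. Thus $n\ge\gen^k$.
\end{proof}

\section{The least degree of a certificate}\label{s:degree}

We compute the least dimension of a state space $W$ with $\mF\in W^*\cL W$ (Proposition~\ref{p:least}) and deduce Theorem~\ref{t:C}. We then show that the test size and the number of squares are sharp. In this section $\cK=\C$ and $\mF=\mF^*\in\opm_d(\rx)$.

\subsection{Minimal Schur realizations}

A \emph{system} for $\mF$ of size $\nu$ consists of a hermitian pencil $\sM$ of size $d+\nu$ and a normalized matrix $\bw$ such that
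\begin{equation}\label{e:system}
\sM=\begin{pmatrix}A&B^*\\B&M\end{pmatrix},\qquad \sM\bw=\begin{pmatrix}\mF\\0\end{pmatrix}.
\end{equation}
Then $\mF=\bw^*\sM\bw$. Schur realizations are precisely the systems in which $M$ is full, and for these $\bw$ is given by \eqref{e:state}.

\begin{lem}\label{l:minimal}
The function $\mF$ has a Schur realization. In every Schur realization of minimal size, the rows of $\bw$ are linearly independent.
\end{lem}

\begin{proof}
By Section~\ref{s:state}, $\mF=\be^*N\be$ for a hermitian pencil $N$ and a normalized basis $\be$ with defining pencil $P$. Since the square part of $P$ is full, there is $\mathbf y$ such that only the first $d$ rows of $N\be+P^*\mathbf y$ can be nonzero. These rows equal $\be^*(N\be+P^*\mathbf y)=\mF$. Thus $\bigl(\begin{smallmatrix}N&P^*\\P&0\end{smallmatrix}\bigr)$ and $\col(\be,\mathbf y)$ form a system.

It now suffices to show that in every system of minimal size the rows of $\bw$ are independent and $M$ is full. Write $\bw=T\bw'$, where $\bw'$ is a normalized basis of the span of the rows of $\bw$. The first $d$ rows of $T$ are $(I_d\ \ 0)$, so $T^*\sM T$ and $\bw'$ form a system. By minimality, the rows of $\bw$ are independent.

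The rows of $(B\ \ M)$ are independent too. Otherwise, after a unitary change of the last $\nu$ coordinates, the last row and column of $\sM$ would vanish and could be deleted. Extend $\bw$ to a normalized basis of a state space, with defining pencil $\widetilde P$. By Proposition~\ref{p:relations}(b), $(B\ \ M\ \ 0)=U\widetilde P$ for a constant matrix $U$, which must have independent rows. So $(B\ \ M)$ has rank $\nu$ over $\rx$. By \eqref{e:system}, the columns of $B$ are right $\rx$-linear combinations of those of $M$. Hence $M$ is full.
\end{proof}

\begin{prop}\label{p:least}
Let \eqref{e:system} be a Schur realization of minimal size $\nu$. The least dimension of a state space $W$ with $\mF\in W^*\cL W$ is $d+\nu-\iota(M)$. It is attained by a space whose elements are defined on $\hdom\mF$.
\end{prop}

\begin{proof}
Let $W_\mF$ be the span of the rows of $\bw$. By Lemma~\ref{l:minimal}, it is a state space of dimension $d+\nu$.

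\emph{Upper bound.} After a congruence, $M$ has the form \eqref{e:witt} with $k=\iota(M)$. Split $\bw=\col(I_d,\bw_1,\bw_2,\bw_3)$ accordingly, and put $\bv=\col(I_d,\bw_1,\bw_2)$. The last $\nu-k$ rows of $(B\ \ M)$ have the form $(B'\ \ M'\ \ 0)$, where $M'$ is square of size $\nu-k$. The pencil $M'$ is full, since the rows of $M$ are independent over $\rx$. As $(B'\ \ M')\bv=0$, the rows of $\bv$ span a state space in $W_\mF$ of dimension $d+\nu-k$. Relative to $\bw=\col(\bv,\bw_3)$ we have
\[
\sM=\begin{pmatrix}N&Z^*\\Z&0\end{pmatrix}\quad\text{with }Z\bv=0.
\]
Hence $\mF=\bw^*\sM\bw=\bv^*N\bv$.

\emph{Comparison with another state space.} Let $W$ be any state space of width $d$. Apply Lemma~\ref{l:nested} to $W\subseteq\widetilde W=W+W_\mF$, so that now $k=\dim\widetilde W-\dim W$. Write $\bw=T\te$ with $T$ constant. The matrix $TJ$ has rank $k$, since $W_\mF$ maps onto $\widetilde W/W$, and its first $d$ rows vanish. So $TJ=\col(0,S)$, where $S\in\mat{\nu\times k}$ is injective. By \eqref{e:system},
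\begin{equation}\label{e:vanish}
(TJ)^*\sM\bw=0.
\end{equation}

\emph{Lower bound.} Suppose that $\mF\in W^*\cL W$. Lemma~\ref{l:nested}(b) for $N=T^*\sM T$, together with \eqref{e:vanish}, gives $\wM^*K\te=0$. Thus $K=0$, and the second identity in that lemma gives
\[
S^*MS=0.
\]
Lemma~\ref{l:nested}(a) for $Z=(B\ \ M)T$ gives $MS=U\wM$, where $U$ has $k$ columns. So $\sum_j\ran(M_jS)$ has dimension at most $k$. Its dimension is exactly $k$, since $MS$ has rank $k$ over $\rx$, and it is orthogonal to $\ran S$. Choose an orthonormal basis of $\C^\nu$ that begins with a basis of $\sum_j\ran(M_jS)$ and ends with a basis of $\ran S$. In this basis $M$ has the form \eqref{e:witt}. Therefore $k\le\iota(M)$, and
\[
\dim W=\dim\widetilde W-k\ge d+\nu-\iota(M).
\]

\emph{Domain.} Let $X\in\hdom\mF$. By Proposition~\ref{p:linear} and Lemma~\ref{l:ops}, there is a state space $W$ that contains the rows of $\mF$ and whose elements are defined at $X$. Lemma~\ref{l:nested}(a) now applies to $Z=\sM T$, and gives $\sM TJ=U\wM$. By \eqref{e:vanish}, $\wM^*U^*\bw=0$. The rows of $\bw$ are independent, so $U=0$. Then $MS=0$, which forces $k=0$. Thus $W_\mF\subseteq W$, and all elements of $W_\mF$ are defined at $X$.
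\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
If the rows of $\rr$ and $\qq$ in \eqref{e:cert} lie in a state space $W$, then $\mF\in W^*\cL W$. By Proposition~\ref{p:least}, every certificate therefore has degree at least $\delta$. The remaining assertions follow from Theorem~\ref{t:A}, applied to the space of dimension $d+\delta$ from Proposition~\ref{p:least}.
\end{proof}

\subsection{Sharpness}

For $L=1$, formula \eqref{e:gram} shows that a globally positive $\mF$ equals $\rs^*\rs$ for a matrix $\rs$ with $d+\delta$ rows. Neither this number nor the test size can be lowered.

\begin{prop}\label{p:sharp}
Let $d\ge1$ and $\delta\ge0$, with $m=d+\delta\ge2$. In sufficiently many variables there is a state space $W$ of width $d$ and dimension $m$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Some globally positive $\mF\in W^*\cL W$ is not of the form $\rs^*\rs$ for any rational matrix $\rs$ with fewer than $m$ rows.
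\item For some monic matrix pencil $L$, some hermitian $\mF\in W^*\cL W$ is positive semidefinite on $\cD_n(L)$ for all $n<m$, but not on $\cD_m(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z_i=x_{2i-1}+\sqrt{-1}\,x_{2i}$ for $1\le i\le\delta$. Let $\ee_1,\dots,\ee_d$ be the rows of $I_d$, and let $\ee_{d+i}=z_i\ee_1$. These rows form a normalized basis $\be$ of a state space $W$.

(a) Take $\mF=\be^*\be$. If $\mF=\rs^*\rs$, then by Theorem~\ref{t:D} we may assume $\rs=C\be$ with $C$ constant. The $m^2$ products $\ee_a^*\ee_b$ are linearly independent, so $C^*C=I_m$.

(b) Let $L=I_m+\sum_iH_iy_i$, where the $y_i$ are $m^2-1$ further variables and the $H_i$ form a basis of the traceless hermitian matrices. The map $\varphi(T)=(m-1)\tr(T)I_m-T$ on $\mat m$ is $(m-1)$-positive \cite{Choi}. Hence $\mF=\be^*\varphi(L)\be$ is positive semidefinite on $\cD_n(L)$ for $n<m$.

Let $e_1,\dots,e_m$ be the standard basis of $\C^m$ and $\xi=\sum_ae_a\otimes e_a$. The partial trace of $m\xi\xi^*-I$ over the first factor vanishes. So there is a hermitian tuple $X$ of size $m$ with $L(X)=m\xi\xi^*$ and $z_i(X)=e_{d+i}e_1^*$. For $\eta=(e_1,\dots,e_d)$ we have $\be(X)\eta=\xi$, and therefore
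\[
\eta^*\mF(X)\eta=m\,\xi^*\bigl((m-1)I-\xi\xi^*\bigr)\xi=-m^2<0.\qedhere
\]
\end{proof}

\section{Arbitrary matrix convex sets}\label{s:thin}

We finish by removing the assumption that the constraint is a monic pencil. Recall that a set $\cD=\bigcup_n\cD_n$ with $\cD_n\subseteq\her n^\gen$ is \emph{matrix convex} if it is closed under direct sums and under $X\mapsto V^*XV$ for isometries $V$.

\begin{thm}\label{t:thin}
Let $\cD$ be matrix convex, let $\mF=\sum_aC_a\otimes\rr_a\in\cB(\cK)\otimes\rx$ be hermitian, and suppose that $\cD'=\cD\cap\bigcap_a\hdom r_a$ is nonempty. Put $\sigma=\sum_a|r_a|$. Then $\mF(X)\succeq0$ for all $X\in\cD'$ if and only if
\[
\mF=\bv^*\Lambda\bv,
\]
where $\bv$ is a column of $n\le3\sigma+1$ rational functions defined on $\cD'$, and $\Lambda$ is a hermitian pencil with coefficients in $\cB(\cK^n)$ that is positive semidefinite on $\cD$.
\end{thm}

\begin{proof}
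Sufficiency is clear. For necessity, parametrize the affine hull of $\cD_1$ by an injective affine map $\alpha:\R^h\to\R^\gen$, with $\alpha(0)$ in the relative interior of $\cD_1$. Let $\beta$ be an affine left inverse of $\alpha$. The affine forms $\lambda_j=x_j-\alpha_j(\beta(x))$ vanish on $\cD_1$. Compressing to unit vectors shows that they vanish on $\cD$. Thus $r_a^0=r_a\circ\alpha\circ\beta$ is defined on $\cD'$, and the expressions $r_a^0$ and $r_a\circ\alpha$ are nondegenerate. Put $\mF^0=\sum_aC_a\otimes\rr_a^0$.

Suppose that $h>0$. The closure of $\beta(\cD)$ is matrix convex, and its first level is a neighborhood of $0$. The pencils supplied by (F3) therefore have uniformly bounded coefficients. Their direct sum is a monic operator pencil $L$ with $\cD(L)=\overline{\beta(\cD)}$. The function $\mF\circ\alpha$ is hermitian, and it is positive on $\cD(L)$ by continuity and Lemma~\ref{l:dense}. Apply Proposition~\ref{p:linear} and \eqref{e:gram} to it, and substitute $\beta(x)$ for its variables. This gives
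\[
\mF^0=\bv_0^*\Lambda'\bv_0,
\]
where $\bv_0$ has at most $\sigma+1$ entries, all defined on $\cD'$, and $\Lambda'$ is positive semidefinite on $\cD$. If $h=0$, the same holds because $\mF^0$ is a positive constant.

Now use the identities
\[
\rr\rs-\rr^0\rs^0=(\rr-\rr^0)\rs+\rr^0(\rs-\rs^0),\qquad
\rr^{-1}-(\rr^0)^{-1}=-\rr^{-1}(\rr-\rr^0)(\rr^0)^{-1}.
\]
By induction, $\rr_a-\rr_a^0$ is a sum of $|r_a|$ terms $\uu^*\lambda_j\rv$ with $\uu,\rv$ defined on $\cD'$. The function $\mF-\mF^0$ is hermitian. Averaging with the adjoint, we obtain $\mF-\mF^0=\bv_1^*\Lambda''\bv_1$, where $\bv_1$ lists the $2\sigma$ functions $\uu,\rv$ and $\Lambda''$ is a hermitian pencil that vanishes on $\cD$. Take $\bv=\col(\bv_0,\bv_1)$ and $\Lambda=\Lambda'\oplus\Lambda''$.
\end{proof}

\begin{rem}
If $\cD$ is given by a nonmonic pencil $L$, one cannot require $\Lambda=G+\psi(L)$. The obstruction is familiar from the polynomial case \cite{HKM,HKN}. For $L=\bigl(\begin{smallmatrix}1&x_1\\x_1&0\end{smallmatrix}\bigr)$, the function $x_1$ vanishes on the solution set. But if a sum of terms $\rs^*\rs$ and $\qq^*L\qq$ has all factors defined at $0$ and vanishes there, then it vanishes to second order.
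\end{rem}

\end{document}
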